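# Subspace Coding Capacity of General Linear Operator Channels over Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear operator channels (LOCs) with an arbitrary transfer matrix distribution are considered. The subspace coding capacity $C_{\rm SS}$, which is defined by a non-concave maximization, is shown to lie within 8 bits of the value of an explicit concave program, for all dimensions and field sizes. The error is exponentially small once the packet length $T$ exceeds twice the batch size. For long packets, $C_{\rm SS}$ and the Shannon capacity $C$ are found in closed form up to an exponentially small error. A necessary and sufficient condition for $C=C_{\rm SS}$ is obtained for a class containing all row-space-symmetric LOCs and all LOCs with a unique subspace degradation. Such a condition is also obtained, for large $T$, for every transfer matrix whose rank distribution has no gaps. This last condition is arithmetic: it is eventually periodic in $T$, and every period occurs.

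## I. Introduction

Let $\mathbb F$ be the field of order $q$. A linear operator channel (LOC) maps an input $X\in\mathbb F^{T\times M}$ to the output
$$Y=XH, \tag{1}$$
where the transfer matrix $H\in\mathbb F^{M\times N}$ is drawn afresh in each use, independently of $X$. The two terminals know only its distribution. This describes a batch of $M$ packets of length $T$ crossing a network that performs linear network coding.

The column space $\langle Y\rangle$ is always contained in $\langle X\rangle$, which led Kötter and Kschischang [3] to carry information in column spaces. The rates achievable without and with this restriction are
$$C=\max_{p_X}I(X;Y),\qquad C_{\rm SS}=\max_{p_X}I(\langle X\rangle;\langle Y\rangle).$$
They coincide when $H$ is a uniform invertible matrix [4], a uniform matrix [5], or more generally uniform given its rank [6]. Later work on matrix channels with additive errors [7] also assumes uniformity.

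The closest work is that of Yang, Ho, Meng and Yang [1] (see also [2]), who allow any distribution of $H$. They bound $I(X;Y)$ from both sides, with a gap that can have order $M^2\log q$, and they give a lower bound $C_{\rm USS}$ on $C_{\rm SS}$. For LOCs with a unique subspace degradation they find a necessary condition for $C=C_{\rm SS}$. For row-space-symmetric LOCs they find a necessary condition and a different sufficient one. The obstacle in general is that $I(\langle X\rangle;\langle Y\rangle)$ is not concave in $p_X$.

We approach $C_{\rm SS}$ through the concave relaxation
$$C_{\rm col}=\max_{p_X}I(X;\langle Y\rangle),\qquad C_{\rm SS}\le C_{\rm col}\le C.$$
A short computation gives exact expressions for $C$ and $C_{\rm col}$ (Theorem 1). Our first main result is that $C_{\rm col}-C_{\rm SS}<8$ bits for every LOC, and that this difference is at most $\log(1+2q^{M-T/2})$ when $T\ge2M$ (Theorem 2). By comparison, $C_{\rm SS}-C_{\rm USS}$ can be about $(M^2/4)\log q$ (Example 1). Closed forms for long packets follow (Theorem 3).

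We then ask when $C=C_{\rm SS}$. For both classes treated in [1], and for every $T$, we give one condition that is necessary and sufficient (Theorem 4). For every $H$, we compute $\lim_{T\to\infty}(C-C_{\rm SS})$ and decide when it vanishes (Theorem 5). Our second main result decides exact equality for large $T$ with no symmetry assumption, provided that the possible ranks of $H$ form an interval starting at zero (Theorem 6). This proviso holds whenever received packets are erased independently with a probability in $(0,1)$. The proof requires a new existence result for designs, and the answer involves divisibility. For one simple channel, subspace coding achieves capacity for large $T$ exactly when $M$ divides $T+1$ (Example 3).

Section II fixes notation. Sections III and IV evaluate the capacities, and Section V compares them. The longer technical proofs are in the appendices.

## II. Preliminaries

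### A. Counting Subspaces

We write $\langle\mathbf X^\top\rangle$ for the row space of $\mathbf X$, and $\mathrm{Gr}(r,\mathbb F^T)$ for the set of $r$-dimensional subspaces of $\mathbb F^T$. Put
$$\chi^m_r=\prod_{i=0}^{r-1}(q^m-q^i),\qquad {m\brack r}=\chi^m_r/\chi^r_r=|\mathrm{Gr}(r,\mathbb F^m)|.$$
There are $\chi^m_s$ matrices with $m$ rows and a given $s$-dimensional row space. There are $\chi^s_s$ if the column space is also given. With $\gamma=3.5$, we have the standard bounds
$$q^{r(m-r)}\le{m\brack r}\le\gamma q^{r(m-r)},\qquad {m+n\brack r}\ge q^{nr}{m\brack r}. \tag{2}$$
For $1\le s\le r\le T/2$, the ratio ${T\brack s-1}/{T\brack s}=(q^s-1)/(q^{T-s+1}-1)$ is at most $q^{2r-T-1}\le1/2$. Hence
$$\sum_{s<r}{T\brack s}\le q^{2r-T}{T\brack r}\qquad(r\le T/2). \tag{3}$$

### B. Distributions and Information Measures

Logarithms have base 2, $\mathcal H$ is entropy, and $D$ is divergence. For a channel $W$, an input law $p$, and any law $Q$ that is positive on the outputs occurring under $p$,
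$$I(p,W)=\sum_xp(x)D(W_x\|Q)-D(pW\|Q). \tag{4}$$
From now on, $W_{\mathbf X}$ denotes the law of $\langle\mathbf XH\rangle$.

Following [1], a random matrix is *uniform given row space* (u.g.r.s.) if matrices with the same row space are equally likely. Equivalently, its law is invariant under left multiplication by invertible matrices. Its column space is then uniform given its dimension.

An input is *$\beta$-type* if the matrices in its support have distinct column spaces. By [1, Lemma 7], $C_{\rm SS}$ is the maximum of $I(X;\langle Y\rangle)$ over $\beta$-type inputs. By [1, Theorem 3],
$$C_{\rm SS}\ge C_{\rm USS}\triangleq\max_{X\text{ u.g.r.s.}}\big[J+I(\operatorname{rk}X;\operatorname{rk}Y)\big],\qquad J\triangleq\mathrm E\log\frac{\chi^T_{\operatorname{rk}Y}}{\chi^{\operatorname{rk}X}_{\operatorname{rk}Y}}. \tag{5}$$

## III. Shannon Capacity and the Concave Relaxation

For each $U\le\mathbb F^M$, fix a matrix $\mathbf D_U$ whose rows form a basis of $U$, and let $H_U=\mathbf D_UH$. An input with row space $U$ is uniquely of the form $\mathbf{BD}_U$ with $\mathbf B$ of full column rank. Its output is $\mathbf BH_U$. With $r=\dim U$, define
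$$\Delta(U)=\mathcal H(\langle H_U^\top\rangle)+\mathrm E\log\chi^r_{\operatorname{rk}H_U}-\mathcal H(H_U),$$
$$\delta(U)=\mathcal H(\operatorname{rk}H_U)+\mathrm E\log{r\brack\operatorname{rk}H_U}-\mathcal H(\langle H_U\rangle).$$
Both are nonnegative. The first vanishes exactly when $H_U$ is u.g.r.s. The second vanishes exactly when $\langle H_U\rangle$ is uniform given its dimension.

**Theorem 1.** *For every LOC, $C$ and $C_{\rm col}$ are attained by u.g.r.s. inputs. For such inputs,*
$$I(X;Y)=J+I(\langle X^\top\rangle;\langle Y^\top\rangle)+\mathrm E\,\Delta(\langle X^\top\rangle), \tag{6}$$
$$I(X;\langle Y\rangle)=J+I(\langle X^\top\rangle;\operatorname{rk}Y)+\mathrm E\,\delta(\langle X^\top\rangle), \tag{7}$$
*and both are concave functions of $p_{\langle X^\top\rangle}$.*

*Proof.* We symmetrize as in [1, Theorem 1]. Both mutual informations are concave in $p_X$ and invariant under $X\mapsto\Phi X$ for invertible $\Phi$. Averaging over $\Phi$ therefore does not decrease them. It also preserves $p_{\langle X^\top\rangle}$ and makes the input u.g.r.s. For a u.g.r.s. input, $p_X$ is linear in $p_{\langle X^\top\rangle}$, which gives concavity.

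The output is then u.g.r.s. as well, so
$$\mathcal H(Y)=\mathcal H(\langle Y^\top\rangle)+\mathrm E\log\chi^T_{\operatorname{rk}Y},\qquad \mathcal H(\langle Y\rangle)=\mathcal H(\operatorname{rk}Y)+\mathrm E\log{T\brack\operatorname{rk}Y}.$$
Given $X=\mathbf{BD}_U$, the entropies of $Y$ and $\langle Y\rangle$ are $\mathcal H(H_U)$ and $\mathcal H(\langle H_U\rangle)$, and $\langle Y^\top\rangle=\langle H_U^\top\rangle$. Subtracting, and using ${T\brack s}/{r\brack s}=\chi^T_s/\chi^r_s$, gives (6) and (7). ∎

Thus $\mathrm E\,\Delta$ is exactly the term missing from the lower bound in [1, Theorem 2].

## IV. Subspace Coding Capacity of General LOCs

### A. Approximation for All Parameters

We first round a symmetric input to a $\beta$-type input. The method is a weighted version of the soft-covering argument that goes back to Wyner [9].

**Lemma 1.** *If $X$ is u.g.r.s. and $\operatorname{rk}X\le k\le T/2$, then*
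$$C_{\rm SS}\ge I(X;\langle Y\rangle)-\log(1+2q^{k-T/2}).$$

*Proof.* Put $\eta=q^{k-T/2}\le1$, $w=p_{\langle X\rangle}$ and $Q=p_{\langle Y\rangle}$. Below, $S$ and $V$ range over the supports of $w$ and $Q$. For $\langle\mathbf X\rangle=S$, define
$$a_S=P_{\langle Y\rangle|\langle X\rangle}(S|S),\qquad f(\mathbf X)=\eta+(1-\eta)W_{\mathbf X}(S)/a_S,$$
with $f(\mathbf X)=1$ if $a_S=0$. Independently for each $S$, draw $X_S$ from the law $f(\cdot)P_{X|\langle X\rangle}(\cdot|S)$.

Let $\hat p$ be the measure with mass $w(S)/f(X_S)$ at each $X_S$, and let $Z$ be its total mass. Then $\mathrm E\hat p=p_X$, $\mathrm EZ=1$, and $\hat p/Z$ is $\beta$-type. Write
$$\xi_{S,V}=\frac{w(S)W_{X_S}(V)}{f(X_S)},\qquad \hat Q(V)=\sum_S\xi_{S,V},$$
so that $\mathrm E\hat Q=Q$. Applying (4) to $\hat p/Z$ gives
$$ZC_{\rm SS}\ge\sum_{\mathbf X}\hat p(\mathbf X)D(W_{\mathbf X}\|Q)-\sum_V\hat Q(V)\log\frac{\hat Q(V)}{Q(V)}+Z\log Z.$$
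Take expectations. By Jensen's inequality, $\mathrm E[Z\log Z]\ge0$, and the sum over $V$ has mean at most $\log\sum_V\mathrm E[\hat Q(V)^2]/Q(V)$. By independence,
$$C_{\rm SS}\ge I(X;\langle Y\rangle)-\log\Big(1+\sum_{S}\sum_{V\le S}\frac{\operatorname{Var}\xi_{S,V}}{Q(V)}\Big). \tag{8}$$

Recall that $0\le\xi\le b$ implies $\operatorname{Var}\xi\le(b-\mathrm E\xi)\mathrm E\xi$. For $V\ne S$ we take $b=w(S)/\eta$. Since $w$ is uniform given dimension and $\sum_S\mathrm E\xi_{S,V}=Q(V)$, these terms contribute at most
$$\frac1\eta\sum_{r\le k}\frac{p_{\operatorname{rk}X}(r)}{{T\brack r}}\sum_{s<r}{T\brack s}\le\eta,$$
by (3).

For $V=S$ we may assume $a_S>0$. The variable $\xi_{S,S}$ increases with $W_{X_S}(S)\le1$, so we may take $b=w(S)a_S/(1-\eta+\eta a_S)$. Its mean is $w(S)a_S\le Q(S)$, and
$$b-\mathrm E\xi_{S,S}=\eta w(S)\frac{a_S(1-a_S)}{1-\eta+\eta a_S}\le\eta w(S).$$
These terms also contribute at most $\eta$ to (8). ∎

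Inputs of rank above $T/2$ can be removed at a bounded cost. The following lemma is proved in Appendix A.

**Lemma 2.** *For every u.g.r.s. input $X$, there is a u.g.r.s. input $X'$ with $\operatorname{rk}X'\le T/2$ and*
$$I(X';\langle X'H\rangle)\ge I(X;\langle XH\rangle)-\log80.$$

**Theorem 2.** *For all $T,M,N,q$ and every distribution of $H$,*
$$C_{\rm col}-8<C_{\rm SS}\le C_{\rm col}.$$
*If $T\ge2M$, then $C_{\rm col}-C_{\rm SS}\le\log(1+2q^{M-T/2})$.*

*Proof.* Start from a u.g.r.s. input attaining $C_{\rm col}$. Lemma 2 followed by Lemma 1 loses at most $\log80+\log3<8$. If $T\ge2M$, Lemma 1 applies directly with $k=M$. ∎

### B. Long Packets

Fix $H$, not almost surely zero, and let $T$ grow. Let $\rho$ be the largest possible rank of $H$. Call $H$ *gapless* if each of the ranks $0,\dots,\rho$ has positive probability.

Call $U\le\mathbb F^M$ *lossless* if $\operatorname{rk}H_U=\operatorname{rk}H$ almost surely. In that case $\dim U\ge\rho$ and $\langle H_U^\top\rangle=\langle H^\top\rangle$. The set $\mathcal L$ of lossless subspaces contains $\mathbb F^M$. Define
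$$R=\mathrm E\log\chi^T_{\operatorname{rk}H}+\mathcal H(\langle H^\top\rangle)-\min_{U\in\mathcal L}\mathcal H(H_U), \tag{9}$$
$$R_{\rm SS}=\mathrm E\log{T\brack\operatorname{rk}H}+\mathcal H(\operatorname{rk}H)-\min_{U\in\mathcal L}\mathcal H(\langle H_U\rangle). \tag{10}$$
Let $\mathcal L^*$ be the set of minimizers in (10), and let $Q_0(V)=p_{\operatorname{rk}H}(\dim V)/{T\brack\dim V}$.

**Lemma 3.** *There is $c>0$ such that the following hold for all large $T$.*

1. *$C-R$ and $C_{\rm col}-R_{\rm SS}$ are nonnegative and $O(q^{-cT})$.*
2. *$C=R$ if and only if the support of $\langle H^\top\rangle$ is closed under taking subspaces.*
3. *If $H$ is gapless, then $C_{\rm col}=R_{\rm SS}$. An input attains this value if and only if $\langle X^\top\rangle\in\mathcal L^*$ almost surely and $\langle Y\rangle$ has law $Q_0$.*

*Proof.* Let $Q$ be the u.g.r.s. law on $\mathbb F^{T\times N}$ whose row space has a law $\nu$. Let $Q'$ be the law on subspaces of $\mathbb F^T$ that is uniform given dimension and whose dimension has a law $\nu'$ on $\{0,\dots,M\}$. For $\mathbf X$ with row space $U$,
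$$D(P_{Y|X}(\cdot|\mathbf X)\|Q)=\mathrm E\log\frac{\chi^T_{\operatorname{rk}H_U}}{\nu(\langle H_U^\top\rangle)}-\mathcal H(H_U), \tag{11}$$
$$D(W_{\mathbf X}\|Q')=\mathrm E\log\frac{{T\brack\operatorname{rk}H_U}}{\nu'(\operatorname{rk}H_U)}-\mathcal H(\langle H_U\rangle). \tag{12}$$
We obtain $\nu$ and $\nu'$ by mixing $p_{\langle H^\top\rangle}$ and $p_{\operatorname{rk}H}$, respectively, with a uniform law of weight $\epsilon$.

For $\epsilon=0$, $Q$ and $Q'$ are the output laws of any u.g.r.s. input with a single lossless row space. Hence $C\ge R$ and $C_{\rm col}\ge R_{\rm SS}$.

Let $2c=\min_{U\notin\mathcal L}\mathrm E[\operatorname{rk}H-\operatorname{rk}H_U]>0$, and take $\epsilon=q^{-cT}$. Both $\log\chi^T_s$ and $\log{T\brack s}$ equal $sT\log q+O(1)$. So (11) is at most $R-\log(1-\epsilon)$ for $U\in\mathcal L$, and at most $R-cT\log q+O(1)$ for other $U$. The same holds for (12) and $R_{\rm SS}$. Now (4) proves 1).

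If the support of $\langle H^\top\rangle$ is closed under taking subspaces, it contains every possible value of every $\langle H_U^\top\rangle$. We may then take $\epsilon=0$ in the upper bound, which gives $C=R$. Conversely, suppose $C=R$. Then an optimal input has $\langle Y^\top\rangle=\langle H^\top\rangle$. An optimal output law is positive on every reachable output [8, Section 4.5]. Every subspace of a possible row space of $H$ is the row space of a reachable output. This proves 2).

If $H$ is gapless, take $\epsilon=0$, so that $Q'=Q_0$. For large $T$, (12) is at most $R_{\rm SS}$, with equality exactly for $U\in\mathcal L^*$. Then (4) proves 3). ∎

Lemma 3 and Theorem 2 together give both capacities.

**Theorem 3.** *For every $H$ that is not almost surely zero, there is $c>0$ such that*
$$C=R+O(q^{-cT}),\qquad C_{\rm SS}=R_{\rm SS}+O(q^{-cT}).$$

*Example 1:* Let $\rho=M$, so that $\mathcal L=\{\mathbb F^M\}$. Then $R_{\rm SS}=J_M+\delta(\mathbb F^M)$, where $J_M$ is the value of $J$ for inputs of rank $M$.

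If $\Pr\{\operatorname{rk}X<M\}=\alpha$, then $J\le J_M-\alpha\,\Omega(T)$. The term $I(\operatorname{rk}X;\operatorname{rk}Y)\le\mathcal H(\operatorname{rk}X)$ is bounded and tends to zero with $\alpha$. Hence $C_{\rm USS}=J_M+o(1)$, and
$$C_{\rm SS}-C_{\rm USS}\to\delta(\mathbb F^M).$$
Let $H$ be a fixed square matrix of rank $\lfloor M/2\rfloor$ with probability near one, and uniform otherwise. The limit is then near $\log{M\brack\lfloor M/2\rfloor}\ge\lfloor M^2/4\rfloor\log q$.

The introduction of [2] announces that $C_{\rm SS}=J_M$ for large $T$ whenever $H$ takes all ranks $0,\dots,M$. We see that this can hold only if $\delta(\mathbb F^M)=0$. ◇

## V. Shannon Capacity vs Subspace Coding Capacity

### A. Column-Symmetric LOCs

Let $M^*=\min\{T,M\}$. Call a LOC *column-symmetric* if $\delta(U)=0$ whenever $\dim U\le M^*$. This class contains the two classes compared in [1]:

- A LOC has a *unique subspace degradation* if $W_{\mathbf X}$ depends only on $\langle\mathbf X\rangle$. Comparing the inputs $\mathbf{BD}_U$ and $\mathbf B\Phi\mathbf D_U$ shows that $\langle H_U\rangle$ and $\Phi\langle H_U\rangle$ have the same law for every invertible $\Phi$. So $\delta(U)=0$.
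- A LOC is *row-space-symmetric* exactly when $H_U$ is u.g.r.s. for all $U$ with $\dim U\le M^*$. Then $\Delta(U)=\delta(U)=0$.

**Theorem 4.** *A column-symmetric LOC has $C_{\rm SS}=C_{\rm USS}$. It has $C=C_{\rm SS}$ if and only if some u.g.r.s. input attaining $C$ satisfies $\mathrm E\,\Delta(\langle X^\top\rangle)=0$ and makes*
$$\langle X^\top\rangle\to\operatorname{rk}X\to\operatorname{rk}Y\to\langle Y^\top\rangle$$
*a Markov chain.*

*Proof.* Let $r<M^*$, and let $U\le U'$ have dimensions $r$ and $r+1$. Then $H_U=\mathbf AH_{U'}$ with $\mathbf A$ of full row rank. Since $\langle H_{U'}\rangle$ is uniform given its dimension, the law of $\operatorname{rk}H_U$ does not depend on $\mathbf A$. Any two $r$-dimensional subspaces are joined by a sequence in which neighbours lie in a common $(r+1)$-dimensional subspace. So the law of $\operatorname{rk}H_U$ is the same for all $U$ of dimension $r$. By column symmetry, $W_{\mathbf X}$ then depends only on $\langle\mathbf X\rangle$ when $\operatorname{rk}\mathbf X<M^*$.

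Take an optimal $\beta$-type input. Its matrices of rank $M^*$ share one row space: either $M^*=M$, or $M^*=T$ and there is at most one such matrix. For each $r<M^*$, replace its matrices of rank $r$ by matrices with the same column spaces and a common row space. This preserves $I(X;\langle Y\rangle)$ and makes $\langle X^\top\rangle$ a function of $\operatorname{rk}X$. Symmetrizing and applying (7) gives $C_{\rm SS}\le C_{\rm USS}$, and (5) gives equality.

For u.g.r.s. inputs, (6) exceeds the objective in (5) by
$$\mathrm E\,\Delta(\langle X^\top\rangle)+I(\langle X^\top\rangle;\operatorname{rk}Y\mid\operatorname{rk}X)+I(\langle X^\top\rangle;\langle Y^\top\rangle\mid\operatorname{rk}Y).$$
The two maxima agree if and only if these three nonnegative terms vanish at some maximizer of (6). That is the stated condition. ∎

In particular, the sufficient condition of [1, Theorem 7] for row-space-symmetric LOCs is also necessary. Theorem 4 likewise sharpens the necessary condition of [1, Theorem 6] to an equivalence.

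### B. The Gap for Long Packets

We return to the setting of Section IV-B. Call a random matrix *separable* if its column and row spaces are independent given its rank, and it is uniform given both spaces.

**Theorem 5.** *The number $\Gamma=R-R_{\rm SS}\ge0$ does not depend on $T$, and $C-C_{\rm SS}\to\Gamma$ exponentially fast. Moreover, $\Gamma=0$ if and only if $H_U$ is separable for some $U$ attaining the minimum in (9).*

*Proof.* For $U\in\mathcal L$, put
$$\sigma(U)=\mathcal H(\langle H_U\rangle)+\mathcal H(\langle H^\top\rangle\mid\operatorname{rk}H)+\mathrm E\log\chi^{\operatorname{rk}H}_{\operatorname{rk}H}-\mathcal H(H_U).$$
By the chain rule, $\sigma(U)\ge0$, with equality exactly when $H_U$ is separable. By (9) and (10),
$$\Gamma=\min_{U\in\mathcal L}\big[\mathcal H(H_U)+\sigma(U)\big]-\min_{U\in\mathcal L}\mathcal H(H_U).$$
The assertions follow from this identity and Theorem 3. ∎

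### C. Exact Equality for Long Packets

**Theorem 6.** *Let $H$ be gapless, with $\rho\ge1$. For all sufficiently large $T$, $C=C_{\rm SS}$ if and only if the following three conditions hold.*

1. *The support of $\langle H^\top\rangle$ is closed under taking subspaces.*
2. *$\Gamma=0$.*
3. *Either some $U\in\mathcal L^*$ has $\dim U>\rho$, or there are integers $z(\mathbf X)$, of any sign, such that*
$$\sum_{\mathbf X:\langle\mathbf X^\top\rangle\in\mathcal L^*}z(\mathbf X)\,W_{\mathbf X}={T\brack\rho}Q_0. \tag{13}$$

*For such $T$, condition 3) alone is equivalent to $C_{\rm SS}=R_{\rm SS}$. The set of $T$ with $C=C_{\rm SS}$ is eventually periodic.*

The proof rests on two lemmas about designs. Fix $r\ge1$ and real functions $\mu_1,\dots,\mu_a$ on the proper subspaces of $\mathbb F^r$. A *block* is a pair $b=(i,\mathbf B)$, where $1\le i\le a$ and $\mathbf B\in\mathbb F^{T\times r}$ has rank $r$. We say that $b$ lies *on* $\langle\mathbf B\rangle$, and put
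$$\partial b=\sum_{V\subsetneq\mathbb F^r}\mu_i(V)\,e_{\mathbf BV},$$
where the $e$'s are unit vectors indexed by subspaces of $\mathbb F^T$. There are $h=a\chi^r_r$ blocks on each $S\in\mathrm{Gr}(r,\mathbb F^T)$. Let $\tau=h^{-1}\sum_b\partial b$.

A *selection* is a choice of one block $b_S$ on each $S$. Call $T>r$ *admissible* if there are integers $z(b)$ with
$$\sum_{b\text{ on }S}z(b)=1\ \text{ for every }S,\qquad\sum_bz(b)\,\partial b=\tau. \tag{14}$$

**Lemma 4.** *The following hold for all sufficiently large $T$.*

1. *There are a selection and positive reals $w_S$ with $\sum_Sw_S\,\partial b_S=\tau$.*
2. *If $T$ is admissible, there is a selection with $\sum_S\partial b_S=\tau$.*

**Lemma 5.** *The set of admissible $T$ is eventually periodic.*

These lemmas are proved in Appendices B and C.

*Proof of Theorem 6.* For large $T$, Lemma 3 and Theorem 5 give
$$C\ge R\ge R_{\rm SS}=C_{\rm col}\ge C_{\rm SS}.$$
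The first inequality is tight exactly under 1), and the second exactly under 2). By Lemma 3, the last is tight exactly when some $\beta$-type input has row spaces in $\mathcal L^*$ and gives $\langle Y\rangle$ the law $Q_0$. Call such an input *balanced*.

Suppose some $U\in\mathcal L^*$ has dimension $r>\rho$. Take $a=1$, and let $\mu_1$ be the law of $\langle H_U\rangle$, which is supported on proper subspaces of $\mathbb F^r$. Then $\partial(1,\mathbf B)=W_{\mathbf{BD}_U}$, and $\tau={T\brack r}Q_0$ by symmetry. Normalizing the weights in Lemma 4(1) gives a balanced input.

Otherwise all members $U_1,\dots,U_a$ of $\mathcal L^*$ have dimension $r=\rho$. Let $\mu_i$ be the law of $\langle H_{U_i}\rangle$ restricted to proper subspaces, and identify $(i,\mathbf B)$ with $\mathbf{BD}_{U_i}$. Each of these inputs reproduces its own column space with the same probability $p_{\operatorname{rk}H}(\rho)>0$. So the coordinates of (13) of dimension $\rho$ are the first equations in (14). The other coordinates form the second equation in (14).

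If $p_X$ is balanced, then $z={T\brack\rho}p_X$ satisfies (14). It is nonzero on at most one block on each $S$, so its values are 0 and 1, and 3) holds. Conversely, if 3) holds, the uniform law on the selection in Lemma 4(2) is balanced.

Conditions 1) and 2) do not involve $T$, so periodicity follows from Lemma 5. ∎

*Example 2:* Let $H$ be gapless and uniform given its column space, whose law is otherwise arbitrary. Then $\langle H^\top\rangle$ is uniform given its dimension and every $H_U$ is separable, so 1) and 2) hold. Suppose also that $N<M$ and that $H$ has full support. Then $\mathcal L=\{\mathbb F^M\}$ and $\rho<M$. Hence $C=C_{\rm SS}$ for all large $T$, although these LOCs are in general not column-symmetric. ◇

*Example 3:* Let $M=N\ge2$, and let $\operatorname{rk}H$ be uniform on $\{0,\dots,M\}$. Given a rank other than $M-1$, let $H$ be uniform. Given rank $M-1$, let it be uniform among the matrices of that rank whose last row is zero. Conditions 1) and 2) hold as in Example 2, and $\mathcal L^*=\{\mathbb F^M\}$.

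In (13), the equations of dimension $M$ say that $z$ sums to one over each column space. They imply the equations of dimension at most $M-2$. The equation for $V$ of dimension $M-1$ says that $z$, summed over the matrices whose first $M-1$ columns span $V$, equals
$$\lambda={T\brack M}\Big/{T\brack M-1}=\frac{q^{T-M+1}-1}{q^M-1}.$$
So $\lambda$ must be an integer, which means $M\mid T+1$.

If it is an integer, take the inclusion graph between subspaces of dimensions $M$ and $M-1$, and repeat each of the latter $\lambda$ times. This bipartite graph is regular, and a perfect matching gives a solution. Hence, for all large $T$,
$$C=C_{\rm SS}\iff T\equiv-1\pmod M.\qquad\Diamond$$

## VI. Concluding Remarks

Up to 8 bits, the loss of subspace coding on any LOC is caused by the receiver keeping only the column space. Restricting the transmitter to one matrix per subspace costs an exponentially small amount when packets are long. Whether it costs nothing at all is a design problem.

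We have not optimized the constant 8. The threshold on $T$ in Theorem 6 depends on $H$ and is not explicit. For LOCs that are not column-symmetric, we do not characterize exact equality when $T$ is small, or when $\Gamma=0$ and $H$ has rank gaps. With gaps, inputs of low rank may be needed for every $T$. For instance, if $H$ is invertible, the only optimal law of $\langle X\rangle$ for subspace coding is uniform on all subspaces of dimension at most $M$. This also shows that [1, Theorem 4], which we have not used, needs a further hypothesis.

## Appendix A: Proof of Lemma 2

Let $k=\lfloor T/2\rfloor$ and $n=T-k\le k+1$. Fix a $T\times T$ matrix $\mathbf A$ of rank $k$. Set $X'=\Phi\mathbf AX$, where $\Phi$ is uniform invertible and independent of $(X,H)$. Then $X'$ is u.g.r.s. and has rank at most $k$.

Write $V=\langle XH\rangle$ and $V'=\langle X'H\rangle=\Phi\mathbf AV$. We have
$$\mathcal H(V'|X')=\mathcal H(V'|\Phi,X)\le\mathcal H(V|X).$$
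It remains to show that $\mathcal H(V)-\mathcal H(V')\le\log80$.

Let $j=\dim(V\cap\ker\mathbf A)$ and $t=\dim V'=\dim V-j$. Given $(j,t)$, there are ${n\brack j}{k\brack t}q^{t(n-j)}$ possible values of $V$. Also $\mathcal H(V')=\mathcal H(t)+\mathrm E\log{T\brack t}$. By (2),
$$\begin{aligned}\mathcal H(V)-\mathcal H(V')&\le\mathcal H(j)+\log\gamma+\mathrm E[j(n-j-t)]\log q\\&\le\log\gamma+\big(\mathcal H(j)-\mathrm E[j(j-1)]\log q\big)+\mathrm E[j(k-t)]\log q.\end{aligned}$$
By Gibbs' inequality, the middle term is at most $\log\sum_{i\ge0}2^{-i(i-1)}<\log2.3$.

For the last term, condition on $\dim V=s$, so that $V$ is uniform. Then $j(k-t)=j(k-s+j)$, which increases with $j$ over the possible values of $j$. For each possible value $i$, the expected number of $i$-dimensional subspaces of $V\cap\ker\mathbf A$ bounds the tail:
$$\Pr\{j\ge i\}\le{n\brack i}{s\brack i}\Big/{T\brack i}\le\gamma q^{-i(k-s+i)}.$$
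Hence $\Pr\{j(k-t)\log q\ge u\}\le\min\{1,\gamma2^{-u}\}$ for all $u\ge0$. Integrating gives $\mathrm E[j(k-t)]\log q\le\log(e\gamma)$. The total is at most $\log(2.3e\gamma^2)<\log80$. ∎

## Appendix B: Proof of Lemma 4

We choose a selection at random and repair it by local changes. The plan of first bounding an integral solution and then realizing it by local exchanges comes from design theory, in particular from Keevash, Sah and Sawhney [10]. Their theorem concerns unlabelled subspaces and does not cover our blocks.

### A. Tools

**Bounded differences** (McDiarmid [11]). Suppose that changing the $i$th of finitely many independent variables changes $F$ by at most $c_i$. Then $\Pr\{|F-\mathrm EF|\ge t\}\le2\exp(-2t^2/\sum c_i^2)$.

**Noetherianity** (Gan and Li [12]; Putman and Sam [13]). A VI-module is a functor from finite-dimensional $\mathbb F$-spaces, with injective linear maps, to $\mathbb Q$-spaces. It is finitely generated if the images of finitely many elements span all its values. Every submodule of a finitely generated VI-module is finitely generated.

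**Rounding** (after Beck and Fiala [14]). If each column of a real matrix $A$ has $\ell_1$-norm at most $K>0$, then for every real vector $c$ there is an integer vector $c'$ with $\|A(c-c')\|_\infty\le K$.

We recall the argument. Assume that the entries of $c$ lie in $[0,1]$. Call a row heavy if its absolute sum over the fractional coordinates of $c$ exceeds $K$. While fractional coordinates remain, they outnumber the heavy rows. So they can be moved, preserving the value of each heavy row, until one of them reaches 0 or 1. After a row stops being heavy, its value changes by at most $K$ in total.

**Disjoint representatives** (Haxell [15]). Consider finitely many families $\mathcal F_i$ of nonempty sets of size at most $\kappa$. Suppose that, for every nonempty index set $I$, no set of size at most $(2\kappa-1)(|I|-1)$ meets all members of $\bigcup_{i\in I}\mathcal F_i$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$.

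### B. Moves and Trades

Put $n=q^T$. Implied constants do not depend on $T$.

The values of the $\mu_i$ generate a free abelian group of finite rank. We replace each value by its coordinate vector in a basis of this group. This does not affect (14), and the conclusions of the lemma in coordinates imply the original ones. Thus each $\partial b$ is an integer vector with $O(n^{r-1})$ entries, all bounded.

We treat the two parts of the lemma together, with two notions of a *move*:

- In part 1), a move is a pair $m=(b,\pm1)$, and $\partial m=\pm\partial b$.
- In part 2), a move is an ordered pair $m=(b,b')$ of blocks on the same subspace, and $\partial m=\partial b'-\partial b$.

In both cases $b$ is the *base* of $m$, and $m$ lies on the subspace of $b$. Every move has a reverse, which lies on the same subspace and has the opposite value of $\partial$. Each subspace carries the same constant number $g$ of moves. We extend $\partial$ linearly to formal real combinations of moves.

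Injective linear maps act on moves and commute with $\partial$. A *model* is a move in $\mathbb F^r$ whose base has the identity matrix. Every move is $\mathbf Bm_0$ for a unique $\mathbf B$ and a unique model $m_0$.

A *trade* for $m$ is a set of moves whose values of $\partial$ sum to $\partial m$, and which lie on distinct subspaces, all different from that of $m$.

**Claim 1.** *There is $L$ such that every model has a trade in $\mathbb F^L\supset\mathbb F^r$.*

*Proof.* Fix a model $m_0$. On each of the $\kappa={L\brack r}$ subspaces $S$, place one copy $m_S=\mathbf B_Sm_0$. The subset sums of the $\partial m_S$ are integer vectors with $O(q^{(r-1)L})$ entries of size $O(\kappa)$. They therefore take at most $2^{O(Lq^{(r-1)L})}$ values. For large $L$ this is less than $2^\kappa$, since $\kappa\ge q^{r(L-r)}$.

So two different subsets have the same sum. After cancelling their intersection, some $\partial m_S$ is a sum of terms $\pm\partial m_{S'}$ with distinct $S'\ne S$. Using reverses for the negative terms gives a trade for $m_S$. An automorphism of $\mathbb F^L$ carries it to a trade for $m_0$. ∎

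Fix $L$, $\kappa={L\brack r}$, and one trade for each model. The *random trade* of $m=\mathbf Bm_0$ is the image of the trade of $m_0$ under a uniform injective extension of $\mathbf B$ to $\mathbb F^L$. Let $\pi(m,S)$ be the probability that it has a move on $S$. Then
$$\pi(m,S)=O(1/n),\qquad\sum_S\pi(m,S)\le\kappa,\qquad\sum_m\pi(m,S)\le\kappa g. \tag{15}$$
For the first bound, each subspace in the model trade contains a vector outside $\mathbb F^r$, and the image of that vector is uniform outside $\langle\mathbf B\rangle$. The second bound is clear. The third follows from the second, because its left side does not depend on $S$, by symmetry.

**Claim 2.** *There is $K\ge1$, independent of $T$, such that $\ker\partial$ is spanned by integer combinations of moves of $\ell_1$-norm at most $K$.*

*Proof.* The rational combinations of moves form a VI-module generated by the models, and the rational kernel of $\partial$ is a submodule. It has finitely many generators, which may be taken integral. Injective linear maps preserve their $\ell_1$-norms. Since $\partial$ is an integer matrix, its rational kernel spans its real kernel. ∎

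### C. A Random Selection

Let $\theta=(32\kappa^3Kgh^\kappa)^{-1}$. Choose each $b_S$ uniformly, and *mark* each $S$ with probability $\theta$, all independently. A move is marked if its subspace is marked, and a trade is marked if all its moves are. A trade is *ready* if the bases of all its moves are selected. Let $d=\tau-\sum_S\partial b_S$.

**Claim 3.** *For large $T$, there is an outcome with the following properties.*

*(a) Some real combination $x$ of moves has $\partial x=d$ and $\|x\|_\infty\le n^{-1/3}$.*

*(b) The random trade of each move is ready with probability at least $h^{-\kappa}/2$. It is marked with probability at least $\theta^\kappa/2$.*

*(c) For every $S$, $\sum_{m\text{ marked}}\pi(m,S)\le2\theta\kappa g$.*

*Proof.* We apply bounded differences, with $t=n^{-1/3}$, to $O(n^r)$ functions that each satisfy $\sum c_i^2=O(1/n)$. The total failure probability then tends to zero.

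The probabilities in (b) have means at least $h^{-\kappa}$ and $\theta^\kappa$. The choices at $S$ change them by at most $\pi(m,S)$. The sum in (c) has mean at most $\theta\kappa g$, and the mark of $S'$ changes it by at most $\sum_{m\text{ on }S'}\pi(m,S)$. In each case (15) gives $\sum c_i^2=O(1/n)$.

For (a), note that for each block $b$ on $S$ there is a combination $y_b$ of moves on $S$ with
$$\|y_b\|_1\le2,\qquad\partial y_b=h^{-1}\sum_{b'\text{ on }S}\partial b'-\partial b.$$
Put $y=\sum_Sy_{b_S}$, so that $\partial y=d$ and $\partial\,\mathrm Ey=0$. Let $\Pi$ be the orthogonal projection onto $(\ker\partial)^\perp$, and put $x=\Pi y$. Then $\partial x=d$ and $\mathrm Ex=0$.

Changing $b_S$ changes $x(m)$ by at most $4\max_{m'\text{ on }S}|\Pi_{mm'}|$. The squares of these bounds sum to at most $16\sum_{m'}\Pi_{mm'}^2=16\Pi_{mm}$. The diagonal of $\Pi$ is nonnegative and is constant on each $\mathrm{GL}_T(\mathbb F)$-orbit of moves. Each orbit has at least ${T\brack r}$ elements, and $\operatorname{tr}\Pi=\operatorname{rank}\partial=O(n^{r-1})$. Therefore $\Pi_{mm}=O(1/n)$. ∎

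Fix such an outcome.

### D. Repairing the Selection

*Proof of part 1).* In $x$, replace each move by the mean of its random trade conditioned on being ready. This expresses $d$ as $\sum_Sv_S\,\partial b_S$. By (a), (b) and (15),
$$|v_S|\le2h^\kappa\kappa g\,n^{-1/3}<1$$
for large $T$. Take $w_S=1+v_S$. ∎

*Proof of part 2).* If $z$ satisfies (14), then $u=\sum_S\sum_{b\text{ on }S}z(b)\,(b_S,b)$ is an integer combination of moves with $\partial u=d$. We first replace $u$ by a bounded integer combination of marked moves.

Define a linear map $\psi$ that fixes each marked move and sends every other move to the sum of one marked value of its random trade. Such a value exists by (b). Then $\partial\psi=\partial$. Moreover, $\psi$ preserves integrality and multiplies $\ell_1$-norms by at most $\kappa$.

Let $x'$ be obtained from $x$ by replacing each move by the mean of its random trade conditioned on being marked. Then $x'$ is supported on marked moves, $\partial x'=d$, and $\|x'\|_\infty\le2\theta^{-\kappa}\kappa g\,n^{-1/3}\le1$ for large $T$.

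The vector $x'-\psi u$ lies in $\ker\partial$ and is fixed by $\psi$. It therefore equals $\sum_jc_j\psi k_j$ for some reals $c_j$, where the $k_j$ are the spanning vectors of Claim 2. Since $\|\psi k_j\|_1\le\kappa K$, rounding gives integers $c'_j$ such that
$$u'=\psi u+\sum_jc'_j\psi k_j$$
satisfies $\|u'-x'\|_\infty\le\kappa K$. Thus $u'$ is an integer combination of marked moves with $\partial u'=d$ and $\|u'\|_\infty\le2\kappa K$.

Form a list with $|u'(m)|$ copies of each move $m$, reversed if $u'(m)<0$, omitting moves with $\partial m=0$. The values of $\partial$ on this list sum to $d$. Only marked moves occur, each at most $4\kappa K$ times. Give each entry its random trade conditioned on being ready. By (b) and (c), the expected number of these trades using any fixed $S$ is at most
$$4\kappa K\cdot2h^\kappa\cdot2\theta\kappa g=\frac1{2\kappa}.$$
Hence, for any set $I$ of entries, a set of subspaces that meets all their possible ready trades has size at least $2\kappa|I|$. By Haxell's theorem, the entries have ready trades that use pairwise disjoint sets of subspaces.

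For each move $(b_S,b')$ in these trades, replace $b_S$ by $b'$. No subspace is changed twice, so the result is a selection. The sum $\sum_S\partial b_S$ has increased by $d$ and now equals $\tau$. ∎

## Appendix C: Proof of Lemma 5

We fill the members of a design with copies of a solution, in the manner of Wilson [16]. We use [10, Theorem 1.4], which reads as follows. Fix $T_1>r$ and $\lambda\ge1$. If $T$ is sufficiently large and
$${T_1-i\brack r-i}\ \text{ divides }\ \lambda{T-i\brack r-i}\qquad(0\le i<r), \tag{16}$$
then some family of $T_1$-dimensional subspaces of $\mathbb F^T$ covers every $r$-dimensional subspace exactly $\lambda$ times.

Let $v(T)$ be the vector of $\ell$-adic valuations of the numbers ${T-i\brack r-i}$, indexed by $0\le i<r$ and the primes $\ell$ dividing $h$. Suppose that $T_1$ is admissible. Let $\lambda$ be the largest divisor of $\prod_{i<r}{T_1-i\brack r-i}$ that is coprime to $h$.

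If $v(T)\ge v(T_1)$ in every coordinate, then (16) holds. For large $T$, place a copy of a solution for $T_1$ in each member of the resulting family. The sum of these copies solves (14) with all right sides multiplied by $\lambda$. The constant function $z=1$ solves it with all right sides multiplied by $h$. Since $\gcd(\lambda,h)=1$, an integer combination of the two shows that $T$ is admissible.

By Dickson's lemma, the set $\{v(T):T\text{ admissible}\}$ has finitely many minimal elements $v(T_1),\dots,v(T_k)$. So a sufficiently large $T$ is admissible if and only if $v(T)\ge v(T_j)$ for some $j$. Each such condition says that certain fixed integers divide the numbers $\chi^{T-i}_{r-i}$. These numbers are integer polynomials in $q^{T-r}$, so the conditions are eventually periodic in $T$. ∎

## References

[1] S. Yang, S.-W. Ho, J. Meng and E.-h. Yang, "Capacity analysis of linear operator channels over finite fields," *IEEE Trans. Inf. Theory*, 2014; arXiv:1108.4257.

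[2] S. Yang, S.-W. Ho, J. Meng, E.-h. Yang and R. W. Yeung, "On linear operator channels over finite fields," arXiv:1002.2293.

[3] R. Kötter and F. R. Kschischang, "Coding for errors and erasures in random network coding," *IEEE Trans. Inf. Theory*, 2008.

[4] D. Silva, F. R. Kschischang and R. Kötter, "Communication over finite-field matrix channels," *IEEE Trans. Inf. Theory*, 2010.

[5] M. Jafari Siavoshani, S. Mohajer, C. Fragouli and S. Diggavi, "On the capacity of noncoherent network coding," *IEEE Trans. Inf. Theory*, 2011; arXiv:1001.1658.

[6] R. W. Nóbrega, D. Silva and B. F. Uchôa-Filho, "On the capacity of multiplicative finite-field matrix channels," *IEEE Trans. Inf. Theory*, 2013; arXiv:1105.6115.

[7] S. R. Blackburn and J. Claridge, "The capacity of a finite field matrix channel," *IEEE Trans. Inf. Theory*, 2025; arXiv:2210.14100.

[8] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

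[9] A. D. Wyner, "The common information of two dependent random variables," *IEEE Trans. Inf. Theory*, 1975.

[10] P. Keevash, A. Sah and M. Sawhney, "The existence of subspace designs," *Proc. London Math. Soc.*, 2025; arXiv:2212.00870.

[11] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*, 1989.

[12] W. L. Gan and L. Li, "Noetherian property of infinite EI categories," *New York J. Math.*, 2015; arXiv:1407.8235.

[13] A. Putman and S. V. Sam, "Representation stability and finite linear groups," *Duke Math. J.*, 2017; arXiv:1408.3694.

[14] J. Beck and T. Fiala, "'Integer-making' theorems," *Discrete Appl. Math.*, 1981.

[15] P. E. Haxell, "A condition for matchability in hypergraphs," *Graphs Combin.*, 1995.

[16] R. M. Wilson, "An existence theory for pairwise balanced designs II," *J. Combin. Theory Ser. A*, 1972.
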